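\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\fg}{\mathsf{g}}
\newcommand{\bg}{\bar{\mathsf{g}}}
\newcommand{\fh}{\mathsf{h}}
\newcommand{\fR}{\mathsf{R}}
\newcommand{\bR}{\bar{\mathsf{R}}}
\newcommand{\fQ}{\mathsf{Q}}
\newcommand{\fE}{\mathsf{E}}
\newcommand{\bE}{\bar{\mathsf{E}}}
\newcommand{\fH}{\mathsf{H}}
\newcommand{\fU}{\mathsf{U}}
\newcommand{\fA}{\mathsf{A}}
\newcommand{\fP}{\mathsf{P}}
\newcommand{\fs}{\mathsf{s}}
\newcommand{\ft}{\mathsf{t}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\half}{\tfrac12}
\newtheorem{statement}{Statement}

\begin{document}

\begin{center}
{\bf CURRENTS OF THE LOWEST DIFFERENTIAL ORDER\\
AND THE LANDAU-LIFSHITZ COMPLEX\\
FOR PERTURBATIONS IN THE LOVELOCK GRAVITY}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
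Exact perturbations of an arbitrary curved background are considered in the Lovelock gravity of any order and dimension. Conserved currents of the canonical and of the Belinfante (spin-free) types are constructed in closed form. They contain at most second derivatives of the metric, and their gravitational parts vanish at every point where the perturbation and its first derivatives vanish. On backgrounds of constant curvature we obtain a symmetric conserved energy-momentum that generalizes the Landau-Lifshitz complex.

These results are optimal among parity-invariant metric theories of any differential order. A gravitational current of the first order exists only in the Einstein theory, and one of the second order only in the Lovelock theories. A complex with three characteristic properties of the Landau-Lifshitz one also exists only in the Lovelock theories, and it is unique. As applications, we find a) the energy-momentum of plane waves of arbitrary amplitude; b) the mass and the mass flux of radiating black holes at an arbitrary finite radius.
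\end{abstract}

\section{Introduction}

A local description of gravitational perturbations requires conserved currents as well as surface charges. In general relativity (GR), the best behaved currents share two properties. Their gravitational part contains only first derivatives of the metric. Also, up to an algebraic term, their gravitational energy-momentum is quadratic in the difference $\Delta$ between the dynamical and the background connections, so that it can be removed at any point, as the equivalence principle suggests. The canonical current of Katz, Bi\v c\'ak and Lynden-Bell (KBL) \cite{KBL} has these properties on an arbitrary background. The Landau-Lifshitz (LL) complex \cite{LL} has them on a flat background and is, in addition, symmetric. It is natural to ask how much of this survives in other metric theories, in particular in the Lovelock gravity \cite{Lovelock} and its Einstein-Gauss-Bonnet (EGB) case.

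The starting point of the present paper is the work of Petrov \cite{P11}. He extended the KBL method and the Belinfante symmetrization \cite{Belinfante,PK} to Lagrangians with second derivatives, and found both currents explicitly in the EGB gravity on arbitrary backgrounds. These expressions contain derivatives of the curvature, and also terms quadratic in the curvature with no factor $\Delta$. Petrov and Lompay \cite{PL} included them in a family of currents. Later, Petrov \cite{P19} constructed field-theoretical currents in all Lovelock theories. They are of the second order, and on vacuum backgrounds their energy-momentum is symmetric. However, it cannot be removed at a point: for the EGB gravity on a flat background, the Gauss-Bonnet term of the field equations survives in its gravitational part in a locally inertial frame.

Other related results are the following. Canonical superpotentials and boundary terms for the Lovelock gravity were studied in \cite{KL,DMO}. Lovelock versions of the Sparling forms, which are quadratic in the connection but refer to a frame instead of a curved background, are due to Dubois-Violette and Madore \cite{DVM}; see also \cite{DM}. Pseudotensors for higher derivative theories are given in \cite{fR,CCT}. The role of the weight of the LL complex in GR was noted by Goldberg \cite{Goldberg}, and a uniqueness result in linearized GR was proved by Bi\v c\'ak and Schmidt \cite{BS}. We know of no earlier LL complex for the Lovelock gravity, even in the EGB case.

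Here, we construct currents of both types of \cite{P11} for every Lovelock theory and every background. They are of the second order, and their gravitational parts can be removed at any point. On flat and (anti-)de Sitter backgrounds we construct the LL complex. We also prove that the order cannot be lowered, that no other parity-invariant metric theory has such currents, and that the LL complex is unique, with no assumption on the number of derivatives in it. The names ``canonical'' and ``Belinfante'' refer below to the structure of a current, with or without a spin term. We obtain the currents from superpotentials, and do not derive them from a Lagrangian.

Section 2 introduces the notation and derives the identities that we need. Section 3 establishes the restrictions valid in an arbitrary metric theory (Statements 1 and 2). Section 4 constructs the Lovelock currents (Statements 3 and 4). In section 5 they are applied to plane waves and to radiating black holes, and section 6 discusses the results. The Appendix contains an algebraic lemma and the EGB coefficients.

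\section{Perturbations in $D$ dimensions. The basic identities}

\subsection{Preliminaries}

By a metric theory in $D\ge3$ dimensions we mean the equations
\begin{equation}
{\cal G}^{\alpha\beta}=\kappa T^{\alpha\beta}. \label{eq}
\end{equation}
Here ${\cal G}^{\alpha\beta}$ is a symmetric, identically divergence-free tensor that depends smoothly on a Lorentzian metric $g_{\alpha\beta}$ and on finitely many of its derivatives. We assume that it is covariant under all diffeomorphisms, reflections included, and is not a pure cosmological term. The sources are not specified. Thus every metric solves (\ref{eq}) with some $T^{\alpha\beta}$, and a conservation law valid for all solutions becomes an identity after the substitution $T^{\alpha\beta}={\cal G}^{\alpha\beta}/\kappa$.

Lovelock's theorem \cite{Lovelock} states that if such a tensor contains at most second derivatives, then
\begin{equation}
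{\cal G}^\alpha_\beta=-\sum_{0\le 2k<D}\frac{c_k}{2^{k+1}}\,
\delta^{\alpha\mu_1\dots\mu_{2k}}_{\beta\nu_1\dots\nu_{2k}}\,
R^{\nu_1\nu_2}{}_{\mu_1\mu_2}\cdots R^{\nu_{2k-1}\nu_{2k}}{}_{\mu_{2k-1}\mu_{2k}} \label{Lov}
\end{equation}
with constant $c_k$. The EGB gravity has $c_0=-2\Lambda_0$, $c_1=1$, $c_2=\alpha$ and no other terms.

A bar marks background quantities, and $\bn$ is the background covariant derivative. The background is arbitrary, with $\kappa\bar T^{\alpha\beta}=\bar{\cal G}^{\alpha\beta}$. The perturbation $h_{\alpha\beta}=g_{\alpha\beta}-\bar g_{\alpha\beta}$ is finite, and $\delta X=X-\bar X$. A hat denotes a density of weight one, and $g$, $\bar g$ are the determinants. The difference of the connections is
\begin{equation}
\Delta_{\sigma\alpha\beta}=g_{\sigma\tau}\Delta^\tau_{\alpha\beta}
=\half(\bn_\alpha g_{\sigma\beta}+\bn_\beta g_{\sigma\alpha}-\bn_\sigma g_{\alpha\beta}).
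\end{equation}
Indices of $R$, ${\cal G}$, $T$ and $\Delta$ are moved with $g_{\alpha\beta}$, and all the others with $\bar g_{\alpha\beta}$ unless stated otherwise. The two curvatures are related by
\begin{equation}
R_{\alpha\beta\mu\nu}=g_{\alpha\sigma}\bar R^\sigma{}_{\beta\mu\nu}
+\bn_\mu\Delta_{\alpha\beta\nu}-\bn_\nu\Delta_{\alpha\beta\mu}
-\Delta_{\sigma\alpha\mu}\Delta^\sigma_{\beta\nu}+\Delta_{\sigma\alpha\nu}\Delta^\sigma_{\beta\mu}. \label{Riem}
\end{equation}

The following transformation will be used twice. Pull $g_{\alpha\beta}$ back by a diffeomorphism that fixes a point $x$ and has unit differential there, and keep the background fixed. Then $g_{\alpha\beta}(x)$ and ${\cal G}^{\alpha\beta}(x)$ do not change, whereas $\Delta^\sigma_{\alpha\beta}(x)$ can be given any value by a choice of the second derivatives of the diffeomorphism. We call this a {\em change of frame} at $x$.

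\subsection{Double forms and the curvature identities}

We use the algebra of double forms of Kulkarni and Labbi \cite{KulLab}, which Herzlich \cite{Herzlich} has applied to asymptotic charges of the Gauss-Bonnet type. Let $\theta^\alpha$ and $\psi^\alpha$ be two copies of $dx^\alpha$, with all $2D$ symbols anticommuting. A $(p,q)$-form has degree $p$ in $\theta$ and $q$ in $\psi$. Forms of even total degree commute with everything. We put
\begin{equation}
\begin{gathered}
\fg=g_{\alpha\beta}\theta^\alpha\psi^\beta,\qquad \fh=\fg-\bg,\qquad
\fR=-\half R_{\alpha\beta\mu\nu}\theta^\alpha\theta^\beta\psi^\mu\psi^\nu,\\
\Delta_\sigma=\Delta_{\sigma\alpha\beta}\theta^\alpha\psi^\beta,\qquad
\fQ=\Delta_\sigma\Delta^\sigma .
\end{gathered}
\end{equation}
A metric of constant curvature $K$ has $\fR=K\fg^2$. The operators
\begin{equation}
d=\theta^\alpha\bn_\alpha,\qquad d'=\psi^\alpha\bn_\alpha,\qquad
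i_\alpha=\partial/\partial\theta^\alpha,\qquad i'_\alpha=\partial/\partial\psi^\alpha
\end{equation}
are odd derivations acting from the left. The even derivation $b=\theta^\alpha i'_\alpha$ satisfies $bd'-d'b=d$. It annihilates $\fg$ and $\Delta_\sigma$ by their symmetry, and $\fR$ by the first Bianchi identity.

For a $(D,D)$-form $X$ define the scalar $\langle X\rangle$ by $X=\langle X\rangle\bg^D/D!$. In a basis that diagonalizes $g_{\alpha\beta}$ one verifies
\begin{equation}
\langle\theta^{\alpha_1}\psi^{\beta_1}\cdots\theta^{\alpha_p}\psi^{\beta_p}\fg^{D-p}\rangle
=(D-p)!\,(g/\bar g)\det\|g^{\alpha_i\beta_j}\|. \label{det}
\end{equation}
This formula converts all the expressions below into components. A $(D-1,D-1)$-form $X$ is identified with the tensor $X^{\alpha\beta}=\langle\theta^\alpha\psi^\beta X\rangle$. A $(D-2,D)$-form $\fU$ defines a superpotential and a current,
\begin{equation}
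\hat U^{\alpha\beta}=\sqrt{-\bar g}\,\langle\theta^\alpha\theta^\beta\fU\rangle,\qquad
\hat J^\alpha=\sqrt{-\bar g}\,\langle\theta^\alpha d\fU\rangle=\partial_\beta\hat U^{\alpha\beta}, \label{UJ}
\end{equation}
and $\partial_\alpha\hat J^\alpha\equiv0$ by the antisymmetry of $\hat U^{\alpha\beta}$.

Contraction of (\ref{Riem}) with $-\half\psi^\alpha\psi^\beta\theta^\mu\theta^\nu$ gives
\begin{equation}
\varrho\equiv\fR+\fQ=\fR_0-dd'\fg,\qquad \fR_0\equiv\half(i_\sigma\fg)\,i'^\sigma\bR. \label{rho}
\end{equation}
The form $\fR_0$ is algebraic in the metric and equals $\bR$ when $\fh=0$. The dynamical covariant derivative acts on forms as $\bn_\mu-\Delta^\sigma_{\mu\nu}(\theta^\nu i_\sigma+\psi^\nu i'_\sigma)$. Hence the second Bianchi identity reads
\begin{equation}
d\fR=\Delta^\sigma i'_\sigma\fR,\qquad d'\fR=-\Delta^\sigma i_\sigma\fR,\qquad d\bR=d'\bR=0. \label{Bianchi}
\end{equation}
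By (\ref{rho}), $\varrho-\bR$ is exactly linear in $h_{\alpha\beta}$. Since $\fQ$ begins at the second order, $\varrho-\bR$ is the linearization of $\fR$. Linearizing (\ref{Bianchi}), we therefore obtain the {\em exact} identities
\begin{equation}
d\varrho=\Delta_\sigma\, i'^\sigma\bR,\qquad d'\varrho=-\Delta_\sigma\, i^\sigma\bR. \label{drho}
\end{equation}
Their right hand sides contain only first derivatives of the metric. This is what allows one to apply both $d$ and $d'$ to a polynomial in $\varrho$ and $\fg$ without producing third derivatives.

\subsection{Removal of the spin term}

For an arbitrary vector $\xi^\alpha$ put $\xi'=\xi_\alpha\psi^\alpha$. Then $d\xi'=\zeta+\phi$, where $\zeta=\bn_{(\alpha}\xi_{\beta)}\theta^\alpha\psi^\beta$ and $\phi=\bn_{[\alpha}\xi_{\beta]}\theta^\alpha\psi^\beta$. The standard identity
\[
\bn_\alpha\bn_\beta\xi_\gamma=\bar R_{\gamma\beta\alpha\sigma}\xi^\sigma
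+\bn_\alpha\zeta_{\beta\gamma}+\bn_\beta\zeta_{\alpha\gamma}-\bn_\gamma\zeta_{\alpha\beta}
\]
gives
\begin{equation}
dd'\xi'=-\xi^\sigma i_\sigma\bR-2d'\zeta. \label{ddxi}
\end{equation}
Let $\fH$ be any $(D-2,D-2)$-form with $b\fH=0$. Consider a superpotential of the shape familiar from \cite{AD,PK}:
\begin{equation}
\kappa\fU_B=(d'\fH)\xi'-\half\fH\,d'\xi'. \label{UB}
\end{equation}
Its differential is
\[
\kappa\, d\fU_B=(dd'\fH)\xi'-(d'\fH)(\zeta+\phi)-\half d\fH\,d'\xi'-\half\fH\,dd'\xi'.
\]
The product $d'\fH\,d'\xi'$ vanishes, since its degree in $\psi$ is $D+1$. Applying $b$ to it, with $bd'\fH=d\fH$ and $bd'\xi'=2\phi$, we find $d\fH\,d'\xi'=-2(d'\fH)\phi$. Thus the spin term, which is the one with $\phi$, cancels. Similarly, $(\fH\,i_\sigma\bR)\xi'=0$, and applying $i'^\sigma$ gives $\xi^\sigma\fH\,i_\sigma\bR=[i'^\sigma(\fH\,i_\sigma\bR)]\xi'$. With (\ref{ddxi}) we arrive at
\begin{equation}
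\kappa\,d\fU_B=\kappa\Theta\,\xi'+\fH\,d'\zeta-(d'\fH)\zeta,\qquad
\kappa\Theta\equiv dd'\fH+\half i'^\sigma(\fH\,i_\sigma\bR). \label{JB}
\end{equation}
For a background Killing vector $\zeta=0$, and the current is $\sqrt{-\bar g}\,\Theta^{\alpha\beta}\xi_\beta$.

\section{Restrictions on currents in arbitrary metric theories}

\subsection{The number of derivatives}

Let $\xi^\alpha$ be nonzero at a point $x$, and consider a conserved current
\begin{equation}
\hat J^\alpha=\sqrt{-g}\,T^{\alpha\beta}\omega_\beta+\hat t^\alpha,\qquad
\omega_\beta=g_{\beta\sigma}\xi^\sigma\quad\mbox{or}\quad\omega_\beta=\sqrt{g/\bar g}\;\xi_\beta. \label{gen}
\end{equation}
The first choice gives the matter term of \cite{KBL,P11}, and the second that of \cite{LL}. The gravitational part $\hat t^\alpha$ includes all spin and background terms. Suppose that it is a smooth function of position and of the derivatives of the metric up to the order $s$, where $s=1$ or $2$. Conservation means that
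\begin{equation}
\kappa\,\partial_\alpha\hat t^\alpha\equiv-\sqrt{-g}\,{\cal G}^{\alpha\beta}\nabla_{(\alpha}\omega_{\beta)}, \label{div}
\end{equation}
where $\nabla$ is the dynamical derivative. The left hand side has order at most $s+1$ and is affine in the derivatives of that order.

We show that the same is true of ${\cal G}^{\alpha\beta}$. Take a family $g_{\alpha\beta}+\epsilon k_{\alpha\beta}$, where $k_{\alpha\beta}$ and its first $s$ derivatives vanish at $x$. At $x$, the factor $\nabla_{(\alpha}\omega_{\beta)}$ does not depend on $\epsilon$. By (\ref{div}), its contraction with ${\cal G}^{\alpha\beta}$ is affine in $\epsilon$, and is constant if the derivatives of $k_{\alpha\beta}$ of order $s+1$ also vanish. Now apply one change of frame to the whole family. This preserves the conditions on $k_{\alpha\beta}$ and the values of ${\cal G}^{\alpha\beta}(x)$. The part of $\nabla_{(\alpha}\omega_{\beta)}$ that depends on the frame is, for the two choices in (\ref{gen}),
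\[
\half\xi^\sigma\bn_\sigma g_{\alpha\beta}\qquad\mbox{or}\qquad
\sqrt{g/\bar g}\,\big(\xi_{(\alpha}\Delta^\sigma_{\beta)\sigma}-\xi_\sigma\Delta^\sigma_{\alpha\beta}\big).
\]
Each of these can be made an arbitrary symmetric tensor; in the second case one prescribes $\xi_\sigma\Delta^\sigma_{\alpha\beta}$ and uses the remaining components of $\Delta$ to make its trace zero. Consequently, every component of ${\cal G}^{\alpha\beta}$ has order at most $s+1$ and is affine in the derivatives of that order.

Let $s=2$. In normal coordinates of $g_{\alpha\beta}$ centered at $x$, the reflection of all coordinates changes the sign of the third derivatives of the metric. It preserves the metric, its second derivatives and ${\cal G}^{\alpha\beta}$ at the origin. An even affine function is constant, so ${\cal G}^{\alpha\beta}$ depends only on the metric and the curvature and has the form (\ref{Lov}). (Third derivatives have recently been excluded even without the affine dependence \cite{third}; we do not need this.)

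If $s=1$, then (\ref{Lov}) holds and is affine in the second derivatives. For a metric of constant curvature $K$ in normal coordinates, these derivatives are proportional to $K$, and the $k$-th term of (\ref{Lov}) is a nonzero multiple of $c_kK^k\delta^\alpha_\beta$. Hence $c_k=0$ for $k\ge2$. We have proved

\begin{statement}
On any background, a conserved current (\ref{gen}) with a gravitational part of order at most two can exist only in a Lovelock theory. One with a gravitational part of the first order can exist only in the Einstein theory with a cosmological constant.
\end{statement}

\subsection{Symmetric energy-momentum}

Now consider a total energy-momentum for perturbations of the form
\begin{equation}
\Theta^{\alpha\beta}=\chi\,(g/\bar g)\,T^{\alpha\beta}-\bar T^{\alpha\beta}+t^{\alpha\beta}. \label{Theta}
\end{equation}
The weight $\chi$ is a smooth nowhere vanishing function of position and of $g_{\mu\nu}$, equal to 1 for $h_{\mu\nu}=0$. The term $t^{\alpha\beta}$ is a smooth function of position, of the metric and of any finite number of its derivatives. We call (\ref{Theta}) an {\em LL complex} if it has the following properties.
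\begin{itemize}
\item[(A)] It is symmetric, and $\bn_\alpha\Theta^{\alpha\beta}=0$.
\item[(B)] At a point where $\Delta^\sigma_{\mu\nu}=0$, the term $t^{\alpha\beta}$ reduces to a function of position and of $g_{\mu\nu}$, which vanishes for $h_{\mu\nu}=0$.
\item[(C)] For every background timelike covector $n_\alpha$, the energy density $\Theta^{\alpha\beta}n_\alpha n_\beta$ depends on $g_{\mu\nu}$ and its symmetrized background derivatives only through their components tangent to the hyperplane orthogonal to $n_\alpha$.
\end{itemize}
Property (B) expresses the equivalence principle. Property (C) says, on a flat background, that the energy in a spacelike hyperplane is determined by the spatial metric alone, as the ADM energy is. The original LL complex has all three properties. In particular, its energy density is $-\partial_i\partial_j(\gamma\gamma^{ij})/2\kappa$, where $\gamma_{ij}$ is the spatial metric and $\gamma$ its determinant.

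We first draw the consequences of (C), in the spirit of Lovelock's use of cyclic identities \cite{Lovelock}. At a fixed point, the tensors $\bn_{(\gamma_1}\cdots\bn_{\gamma_r)}g_{\mu\nu}$, $r\ge0$, are independent variables. The space of the $r$-th variable is spanned by the directions $v_\mu v_\nu p_{\gamma_1}\cdots p_{\gamma_r}$. Differentiate $\Theta^{\alpha\beta}n_\alpha n_\beta$ along $N$ such directions, of orders $r_1,\dots,r_N$. The result is a polynomial
\[
F(n;\,v_1,p_1;\dots;v_N,p_N),
\]
which is homogeneous of degree 2 in $n$ and in each $v_i$, and of degree $r_i$ in $p_i$. Adding a multiple of $n$ to some $v_i$ or $p_i$ changes a direction by a tensor with no tangent components. By (C), this does not change $F$. The invariance holds for timelike $n$, and hence, $F$ being a polynomial, for all $n$.

The lemma of Appendix A.1 now shows that $F=0$ if some $r_i>2$. Thus $\Theta^{\alpha\beta}$ depends only on $g_{\mu\nu}$ and on
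\[
u_{\mu\nu\gamma}=\bn_\gamma g_{\mu\nu},\qquad w_{\mu\nu\gamma\alpha}=\bn_{(\alpha}\bn_{\gamma)}g_{\mu\nu}.
\]
The lemma also shows that $F$ is symmetric under the exchange of $n$ with any other argument in which it is quadratic. Hence {\em $F$ is totally symmetric in its quadratic arguments}. It is therefore unchanged when a multiple of any one of them is added to another, and vanishes when they are linearly dependent. For $N\ge D$ they always are, so $\Theta^{\alpha\beta}$ is a polynomial in $u$ and $w$.

Next, we determine the theory and the weight. By (B), at a point with $\Delta=0$ the tensor ${\cal G}^{\alpha\beta}$ depends only on $g_{\mu\nu}$ and $w$. Two metrics that agree up to the second order at $x$ are brought to $\Delta(x)=0$ by the same change of frame, and still agree up to the second order after it. So ${\cal G}^{\alpha\beta}$ is of the second order and has the form (\ref{Lov}).

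Let $k\ge1$ be the largest index with $c_k\ne0$, and let $\mathsf w$ be the part of $\varrho$ linear in $w$. By (\ref{Lov}), (\ref{det}) and (B), the part of the energy density of degree $k$ in $w$ at $u=0$ is a nonzero constant times
\[
\chi\,\langle(n_\alpha\theta^\alpha)(n_\beta\psi^\beta)\,\mathsf w^k\fg^{D-1-2k}\rangle .
\]
The bracket is a nonzero polynomial in the tangent components only. Then (C) requires $n_\mu\,\partial\chi/\partial g_{\mu\nu}=0$ for all timelike $n$. The set of Lorentzian metrics at a point is connected, so $\chi=1$.

Finally, let $Z^{\alpha\beta}$ be the difference of two LL complexes. By (B),
\[
Z^{\alpha\beta}=V^{\alpha\beta}+\sum_{m\ge1,\;j\ge0}Z_{m,j}^{\alpha\beta},
\]
where $V^{\alpha\beta}$ is algebraic and vanishes for $h_{\mu\nu}=0$, and $Z_{m,j}$ has degree $m$ in $u$ and $j$ in $w$. Each term satisfies (C) separately. Suppose that the sum is nonzero. Take the smallest $m$ that occurs, and the largest $j$ for this $m$.

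When $\bn_\alpha Z^{\alpha\beta}$ is expanded, the only operation that lowers the degree in $u$ is the differentiation of $u$ itself. It replaces $u_{\mu\nu\gamma}$ by $w_{\mu\nu\gamma\alpha}$ plus algebraic terms. The divergence of $V^{\alpha\beta}$ contains no $w$. Therefore the part of the identity $\bn_\alpha Z^{\alpha\beta}=0$ of degree $m-1$ in $u$ and $j+1$ in $w$ is
\begin{equation}
w_{\mu\nu\gamma\alpha}\,\partial Z_{m,j}^{\alpha\beta}/\partial u_{\mu\nu\gamma}=0. \label{Koszul}
\end{equation}
Let $F$ now denote the polynomial obtained from $Z_{m,j}$ by $m$ differentiations in $u$ and $j$ in $w$. Let $\tilde F(n,n';\dots)$ be its symmetric bilinear form in the first argument. Contract (\ref{Koszul}) with a covector $q_\beta$. Differentiate it $m-1$ times in $u$, and $j+1$ times in $w$ along $(v_0,p_0),\dots,(v_j,p_j)$. This gives
\[
0=\sum_{a=0}^{j}\tilde F(p_a,q;\,v_a,p_a;\dots)=-\half\sum_{a=0}^{j}F(p_a;\,v_a,q;\dots).
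\]
The displayed pair is a $u$-direction, the dots stand for the other $u$-directions and for the pairs $(v_c,p_c)$ with $c\ne a$, and the second equality is the case $r=1$ of the lemma. The $j+1$ terms of the last sum differ only by permutations of quadratic arguments, so they are equal. Hence $F=0$ and $Z_{m,j}=0$, which is a contradiction.

Thus $Z^{\alpha\beta}=V^{\alpha\beta}$. The terms linear in $u$ in $\bn_\alpha V^{\alpha\beta}=0$ give $\partial V^{\alpha\beta}/\partial g_{\mu\nu}=0$, and so $V^{\alpha\beta}=0$. We have proved

\begin{statement}
If a metric theory has an LL complex on some background, then it is a Lovelock theory and $\chi=1$. On a given background there is at most one LL complex.
\end{statement}

\section{Currents in the Lovelock gravity}

\subsection{Preliminaries}

A Lovelock theory is described by a polynomial in two commuting variables,
\begin{equation}
E(x,y)=-\half\sum_{0\le2k<D}c_k\,\frac{x^k\,y^{D-1-2k}}{(D-1-2k)!}.
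\end{equation}
Indeed, by (\ref{Lov}) and (\ref{det}), the form $\fE=E(\fR,\fg)$ has the components
\begin{equation}
\fE^{\alpha\beta}=(g/\bar g)\,{\cal G}^{\alpha\beta}=\kappa\,(g/\bar g)\,T^{\alpha\beta}. \label{E}
\end{equation}
Subscripts $x$ and $y$ denote partial derivatives, and $\fP=E_x(\bR,\bg)$ is a background form with $d\fP=d'\fP=0$. For any polynomial $f(x,y)$ we define the divided difference
\begin{equation}
f[x,z;y]=\frac{f(x,y)-f(z,y)}{x-z}.
\end{equation}
It is again a polynomial. All divisions and integrations below are performed on polynomials, and the even forms are substituted afterwards.

\subsection{Current of the canonical type}

Define the algebraic quantities $\tilde\fh=\tilde h_{\alpha\beta}\theta^\alpha\psi^\beta$ and $\lambda_\sigma$ by
\[
\hat l^{\alpha\beta}\equiv\delta(\sqrt{-g}\,g^{\alpha\beta})
=-\sqrt{-\bar g}\,(\tilde h^{\alpha\beta}-\half\bar g^{\alpha\beta}\tilde h^\sigma_\sigma),
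\qquad \lambda_\sigma=\sqrt{\bar g/g}\;g_{\sigma\beta}\psi^\beta .
\]
In the linear approximation $\tilde\fh=\fh$. We take the superpotential
\begin{equation}
\kappa\fU_C=-\fA\,(d'\fg)\,\lambda_\sigma\xi^\sigma+\half\tilde\fh\,\fP\,d'\xi',\qquad
\fA\equiv E[\fR,\fR_0;\fg]. \label{UC}
\end{equation}
Its first term is modelled on the Sparling construction \cite{DVM}, with a divided difference in place of a power of the curvature. By (\ref{rho}),
\[
-\fA\,dd'\fg=\fA(\fR-\fR_0+\fQ)=\fE-E(\fR_0,\fg)+\fA\fQ .
\]
Using this and (\ref{ddxi}), we differentiate (\ref{UC}) and obtain
\begin{equation}
\kappa\,d\fU_C=\big(\fE\lambda_\sigma-\bE\psi_\sigma+\mathsf K_\sigma+\mathsf V_\sigma\big)\xi^\sigma
+\mathsf M^\tau{}_\sigma\bn_\tau\xi^\sigma-\tilde\fh\,\fP\,d'\zeta, \label{JC}
\end{equation}
where
\begin{align}
\mathsf K_\sigma&=(\fA\fQ-d\fA\,d'\fg)\lambda_\sigma+\fA\,d'\fg\,d\lambda_\sigma,\\
\mathsf V_\sigma&=\bE\psi_\sigma-E(\fR_0,\fg)\lambda_\sigma-\half\tilde\fh\,\fP\,i_\sigma\bR,\\
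\mathsf M^\tau{}_\sigma&=\fA\,(d'\fg)\,\theta^\tau\lambda_\sigma+\half\fP\,(d\tilde\fh)\,\psi^\tau\psi_\sigma .
\end{align}
By (\ref{UJ}) and (\ref{E}), the first two terms of (\ref{JC}) give exactly the matter part $\delta(\sqrt{-g}\,T^\alpha_\sigma)\xi^\sigma$ of the canonical current in \cite{P11}.

The form $d\fA$ is a combination of $d\fg$, $d\fR$ and $d\fR_0=\half(d\,i_\sigma\fg)\,i'^\sigma\bR$. Each of them is linear in $\Delta$, the second one by (\ref{Bianchi}). Hence $\mathsf K_\sigma$ is quadratic in $\Delta$, and the spin coefficient $\mathsf M^\tau{}_\sigma$ is linear in $\Delta$. Their coefficients are algebraic in the two metrics and the two curvatures. The term $\mathsf V_\sigma$ contains no derivatives of $g_{\alpha\beta}$ and vanishes for $\fh=0$. This is the structure of the KBL current.

In the Einstein theory ($c_1=1$) one has $\fA=-\half\fg^{D-3}/(D-3)!$. For a Killing vector, (\ref{det}) then turns (\ref{UC}) into the KBL superpotential
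\[
\kappa\hat U_C^{\alpha\beta}=\hat g^{\sigma[\alpha}\Delta^{\beta]}_{\sigma\tau}\xi^\tau
+\xi^{[\alpha}\hat k^{\beta]}+\hat l^{\sigma[\alpha}\bn_\sigma\xi^{\beta]},\qquad
\hat k^\beta=\hat g^{\beta\sigma}\Delta^\tau_{\sigma\tau}-\hat g^{\sigma\tau}\Delta^\beta_{\sigma\tau}.
\]

\subsection{Current of the Belinfante type}

The usual Belinfante correction requires a divergence of the spin coefficient, which would bring back derivatives of the curvature. Instead, we use (\ref{UB}) with
\begin{equation}
\fH=H(\varrho,\fg),\qquad H(x,y)=-\int_{\bg}^{y}E[x,\bR;y']\,dy'. \label{H}
\end{equation}
The condition $b\fH=0$ holds because $b$ annihilates $\varrho$, $\fg$, $\bR$ and $\bg$. Since $d$ and $d'$ annihilate $\bR$ and $\bg$,
\[
dd'\fH=H_y\,dd'\fg+H_x\,dd'\varrho+dH_y\,d'\fg+dH_x\,d'\varrho .
\]
By (\ref{rho}) and (\ref{H}),
\[
H_y\,dd'\fg=E(\varrho,\fg)-E(\bR,\fg)+H_y(\fR_0-\bR),\qquad
E(\varrho,\fg)=\fE+E[\varrho,\fR;\fg]\,\fQ .
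\]
Therefore the energy-momentum in (\ref{JB}) is
\begin{equation}
\Theta^{\alpha\beta}=(g/\bar g)\,T^{\alpha\beta}-\bar T^{\alpha\beta}+t^{\alpha\beta}, \label{ThetaB}
\end{equation}
where $t^{\alpha\beta}$ are the components of the form $\ft$ given by
\begin{align}
\kappa\ft&=E[\varrho,\fR;\fg]\,\fQ+dH_y\,d'\fg+dH_x\,d'\varrho+\mathsf W, \label{tB}\\
\mathsf W&=H_y(\fR_0-\bR)+H_x\,dd'\varrho+\half i'^\sigma(\fH\,i_\sigma\bR)-E(\bR,\fg)+\bE. \label{W}
\end{align}
By (\ref{drho}), these expressions and $d'\fH$ contain at most second derivatives of the metric, and each of the first three terms in (\ref{tB}) has two factors $\Delta$. The term $\mathsf W$ describes the interaction with the background. It vanishes at every point where $\fh=0$, because $\fH$, $H_x$ and $\fR_0-\bR$ vanish there. On a flat vacuum background it vanishes identically.

Let us find the linear approximation. In it $\fH=-\fh\fP$, so the superpotentials (\ref{UB}) and (\ref{UC}) coincide. Only $\mathsf W$ contributes to the linear part of $\ft$:
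\[
\kappa\ft^{(1)}=-\half(i_\sigma\fh)\,\fP\,i'^\sigma\bR-\half i'^\sigma(\fh\,\fP\,i_\sigma\bR)-\fh\bar E_y,
\qquad \bar E_y\equiv E_y(\bR,\bg).
\]
The chain rule gives $\fP\,i_\sigma\bR=i_\sigma\bE-\bar E_y\psi_\sigma$ and $\fP\,i'^\sigma\bR=i'^\sigma\bE+\bar E_y\theta^\sigma$. Also $(i_\sigma\fh)\theta^\sigma=-\fh$ and $i'^\sigma(\psi_\sigma\fh\bar E_y)=\fh\bar E_y$. So the terms with $\bar E_y$ cancel, and
\begin{equation}
\kappa\ft^{(1)}=-\half(i_\sigma\fh)\,i'^\sigma\bE-\half i'^\sigma(\fh\,i_\sigma\bE).
\end{equation}
This vanishes on every vacuum background. There, for a Killing vector, the linear part of both currents is the linearized field equations contracted with $\xi_\beta$, that is, the Abbott-Deser-Tekin current \cite{AD,DT}. We summarize.

\begin{statement}
In every Lovelock theory, on every background and for every vector $\xi^\alpha$, the canonical current (\ref{JC}) and the spin-free current (\ref{JB}), (\ref{H}) are exactly conserved and have the form (\ref{gen}). Apart from the subtracted term $\sqrt{-\bar g}\,\bar T^{\alpha\beta}\xi_\beta$, their gravitational parts vanish at each point where $h_{\mu\nu}=0$ and $\Delta^\sigma_{\mu\nu}=0$. These parts are of the first order in the Einstein theory and of the second order otherwise, which by Statement 1 is the lowest possible order.
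\end{statement}

\subsection{The Landau-Lifshitz complex}

Let the background have constant curvature, $\bR=K\bg^2$. Then $i_\sigma\bR=2K\bg\psi_\sigma$ and $i'_\sigma\bR=-2K\bg\theta_\sigma$. The formulae (\ref{rho}), (\ref{drho}) and (\ref{JB}) become
\[
\fR_0=K\bg\fg,\qquad d\varrho=2K\bg\,d\fg,\qquad d'\varrho=2K\bg\,d'\fg,\qquad
\kappa\Theta=dd'\fH+K\bg\fH .
\]
Hence the form $\fs=\varrho-\bR-2K\bg\fh$ is annihilated by $d$ and $d'$, and
\[
-dd'\fg=\varrho-\fR_0=\fs+K\bg\fh .
\]
We regard $\varrho$, $\fR_0$ and $\fg$ as polynomials in $\fs$ and $\fh$, and denote by $\partial_\fh$ the derivative at fixed $\fs$. Then
\[
\partial_\fh E(\varrho,\fg)=B(\varrho,\fg),\qquad B(x,y)\equiv E_y+2K\bg E_x .
\]
To remove the second derivatives from the interaction term, we replace (\ref{H}) by the polynomial $\fH_*$ defined by
\begin{equation}
\partial_\fh^2\fH_*=-B[\varrho,\fR_0;\fg],\qquad
\fH_*\big|_{\fh=0}=0,\qquad
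\partial_\fh\fH_*\big|_{\fh=0}=-E[\bR+\fs,\bR;\bg]. \label{Hstar}
\end{equation}
It differs from $\fH$ by a multiple of $\fh^2$, and coincides with $\fH$ for $K=0$. We have
\[
\kappa\Theta_*=\mathsf N+(\partial_\fh^2\fH_*)\,d\fg\,d'\fg,\qquad
\mathsf N\equiv-(\fs+K\bg\fh)\,\partial_\fh\fH_*+K\bg\fH_* .
\]
By (\ref{Hstar}),
\[
\partial_\fh\mathsf N=-(\varrho-\fR_0)\,\partial_\fh^2\fH_*=B(\varrho,\fg)-B(K\bg\fg,\fg),\qquad
\mathsf N\big|_{\fh=0}=E(\bR+\fs,\bg)-\bE .
\]
Integration gives $\mathsf N=E(\varrho,\fg)-\bE-\int_{\bg}^{\fg}B(K\bg y,y)\,dy$. Thus $\Theta_*$ has the form (\ref{ThetaB}) with
\begin{equation}
\kappa\ft_*=E[\varrho,\fR;\fg]\,\Delta_\sigma\Delta^\sigma-B[\varrho,\fR_0;\fg]\,d\fg\,d'\fg
-\int_{\bg}^{\fg}B(K\bg y,y)\,dy. \label{tLL}
\end{equation}

Property (B) is evident from (\ref{tLL}). To verify (A) and (C), note that $\Theta_*$ is a polynomial in $\bg$, $\fg$, $\varrho$ and $d\fg\,d'\fg$. The exchange $\theta\leftrightarrow\psi$ multiplies each of these $(p,p)$-forms by $(-1)^p$. It therefore multiplies $\Theta_*$ by $(-1)^{D-1}$, which means that $\Theta_*^{\alpha\beta}$ is symmetric. Conservation of the current (\ref{JB}) then gives $\xi_\beta\bn_\alpha\Theta_*^{\alpha\beta}=0$ for all local Killing vectors. They span the tangent space, so (A) holds.

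The energy density is $\langle(n_\alpha\theta^\alpha)(n_\beta\psi^\beta)\Theta_*\rangle$. Because of the first two factors, only the tangent components of $\fg$, $d\fg$, $d'\fg$ and $dd'\fg$ contribute to it. The commutator of two background derivatives of $g_{\mu\nu}$ is $K$ times uncontracted products of $\bar g_{\mu\nu}$ and $g_{\mu\nu}$, so it introduces no normal components. This proves (C). Together with Statement 2 we obtain

\begin{statement}
On a background of constant curvature, a metric theory has an LL complex if and only if it is a Lovelock theory. The complex is unique, and is given by (\ref{ThetaB}) with the gravitational part (\ref{tLL}).
\end{statement}

On the Minkowski background with $c_0=0$,
\[
\fH_*=\half\sum_{k\ge1}c_k\,\varrho^{k-1}\,\frac{\fg^{D-2k}-\bg^{D-2k}}{(D-2k)!},
\]
and the terms with $\bg^{D-2k}$ are annihilated by $d'$. In Lorentz coordinates, (\ref{det}) gives
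\begin{equation}
\Theta_*^{\alpha\beta}=\frac1{2\kappa}\,\partial_\mu\partial_\nu\Big[(-g)\,g^{\beta\sigma}g^{\nu\tau}
\sum_{k\ge1}\frac{c_k}{2^{k-1}}\,
\delta^{\alpha\mu\gamma_1\dots\gamma_{2k-2}}_{\sigma\tau\pi_1\dots\pi_{2k-2}}
\prod_{i=1}^{k-1}\varrho^{\pi_{2i-1}\pi_{2i}}{}_{\gamma_{2i-1}\gamma_{2i}}\Big]. \label{flat}
\end{equation}
Here $\varrho_{\alpha\beta\mu\nu}=\half(g_{\alpha\nu,\beta\mu}+g_{\beta\mu,\alpha\nu}-g_{\alpha\mu,\beta\nu}-g_{\beta\nu,\alpha\mu})$, with indices raised by $g^{\alpha\beta}$. The term $k=1$ is the classical LL expression.

Property (C) cannot be omitted from the uniqueness statement. On a flat background with $D\ge4$, take two independent algebraic scalars $\varphi_1$, $\varphi_2$, for example $h^\sigma_\sigma$ and $g/\bar g$. The form $dd'(d\varphi_1\,d'\varphi_1\,d\varphi_2\,d'\varphi_2\,\bg^{D-4})$ is symmetric, conserved and of the second order, and it vanishes where $\Delta=0$. It is not zero, since at a point with $d\varphi_1=0$ it equals $-(dd'\varphi_1)^2\,d\varphi_2\,d'\varphi_2\,\bg^{D-4}$. Adding it to $\Theta_*$ preserves (A) and (B).

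\section{Applications}

We return to the two examples of \cite{P11}. The new currents allow one to treat them without a weak field approximation and without a passage to infinity.

\subsection{Plane gravitational waves of arbitrary amplitude}

Let $D\ge4$, $c_0=0$, $c_1=1$, and consider on the Minkowski background the metric
\begin{equation}
ds^2=-dt^2+dx^2+\gamma_{kl}(t-x)\,dx^kdx^l,\qquad k,l=2,\dots,D-1 .
\end{equation}
Put $\ell_\alpha=\partial_\alpha(t-x)$, $\mathsf n=\ell_\alpha\ell_\beta\theta^\alpha\psi^\beta$ and $\gamma=\gamma_{kl}\theta^k\psi^l$. With a dot for $\partial/\partial t$,
\[
\varrho=-\mathsf n\,\ddot\gamma,\qquad d\fg\,d'\fg=\mathsf n\,\dot\gamma\,\dot\gamma,\qquad
\fQ=-\half\,\mathsf n\,\dot\gamma_{ki}\gamma^{ij}\dot\gamma_{jl}\,\theta^k\psi^l .
\]
Every term of (\ref{tLL}) that comes from a higher Lovelock coupling contains $\mathsf n^2=0$. The remaining terms are evaluated by (\ref{det}):
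\begin{equation}
t_*^{\alpha\beta}=\frac{\det\|\gamma_{kl}\|}{4\kappa}\,
\big[\,{\rm tr}\,{\cal K}^2-2({\rm tr}\,{\cal K})^2\big]\,\ell^\alpha\ell^\beta,\qquad
{\cal K}^k{}_l=\gamma^{ki}\dot\gamma_{il}. \label{wave}
\end{equation}
Thus the gravitational energy-momentum of a plane wave does not depend on the higher couplings, whatever its amplitude. For a weak traceless wave, (\ref{wave}) gives $t_*^{00}=\sum_{k,l}\dot h_{kl}^2/4\kappa$, as found in \cite{P11} for the EGB gravity.

\subsection{Radiating black holes}

Consider the metric
\begin{equation}
ds^2=-f(v,r)\,dv^2+2\,dv\,dr+r^2d\Omega_n^2+ds_m^2,\qquad D=n+m+2, \label{BH}
\end{equation}
where $d\Omega^2_n$ is the unit $n$-sphere and $ds_m^2$ is a fixed $m$-dimensional space of constant curvature $K_m$. The background is (\ref{BH}) with any function $\bar f(r)$, and $\xi=-\partial_v$. Here $\fh=(\bar f-f)\theta^v\psi^v$, so that $\tilde\fh=\fh$, $\fh^2=0$ and $\fH=\fH_*=-\fh\,E[\varrho,\bR;\bg]$.

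Let $\gamma_1$ and $\gamma_2$ be the $(1,1)$-forms of the last two terms in (\ref{BH}). To find $\hat U^{vr}$, we may put $\theta^v=\theta^r=0$ after all differentiations. The terms with undifferentiated $\fh$ then disappear. The components of $\bn_\alpha\bn_\beta v$ along the sphere are those of $\gamma_1/r$, and hence
\[
(d'\fh)\,\xi'\quad\mbox{and}\quad(d'\fg)\,\lambda_\sigma\xi^\sigma\quad\mbox{both become}\quad
\frac{\bar f-f}{r}\,\gamma_1\psi^v\psi^r .
\]
In the remaining factor we may also put $\psi^v=\psi^r=0$. Then $\fR$ becomes $X=\Psi\gamma_1^2+K_m\gamma_2^2$ with $\Psi=(1-f)/r^2$. This is affine in $f$, so $\varrho$ also becomes $X$, whereas $\fR_0$ and $\bR$ become $\bar X$. All our superpotentials therefore give
\begin{equation}
\kappa\hat U^{vr}=-\sqrt{-\bar g}\;\frac{\bar f-f}{r}\,
\big\langle\theta^v\theta^r\psi^v\psi^r\,\gamma_1\,E[X,\bar X;\gamma_1+\gamma_2]\big\rangle, \label{Uvr}
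\end{equation}
where $\langle\theta^v\theta^r\psi^v\psi^r\gamma_1^n\gamma_2^m\rangle=n!\,m!$ by (\ref{det}).

For spherical symmetry ($m=0$) we use $\bar f-f=r^2(\Psi-\bar\Psi)$ and integrate over the sphere:
\begin{equation}
\oint\hat U^{vr}=M-\bar M,\qquad
M=\frac{\Omega_{D-2}}{2\kappa}\,r^{D-1}\sum_k c_k\,\frac{(D-2)!}{(D-1-2k)!}\,\Psi^k .
\end{equation}
Here $\Omega_{D-2}$ is the area of the unit sphere, and $M$ is the generalized Misner-Sharp mass \cite{MWR}. By (\ref{UJ}), the flux through the sphere is $\oint\hat J^r=-\partial_vM$. Both formulae hold at every radius and for all couplings, and the background may itself be a black hole.

For the EGB gravity with $n=1$ and $m=3$ one has $\gamma_1^2=0$, and the factor $\gamma_1E[X,\bar X;\gamma_1+\gamma_2]$ equals $-\half(\frac16+2\alpha K_m)\gamma_1\gamma_2^3$. If the extra space has volume $V$, then
\begin{equation}
\oint\hat U^{vr}=\frac{\pi V}{\kappa}\,(1+12\alpha K_m)(\bar f-f). \label{KK}
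\end{equation}
The Kaluza-Klein type black holes \cite{MD} considered in \cite{P11} have $K_m=-1/12\alpha$. Their six-dimensional mass and mass flux thus vanish at every radius, for both types of currents. For the Belinfante corrected current of \cite{P11} this holds only asymptotically. The Einstein part of (\ref{KK}), with $\bar f-f=1+\mu(v)-q(v)/r$, tends at infinity to the three-dimensional mass $\pi(\mu+1)/\kappa_3$ of that paper, where $\kappa_3=\kappa/V$.

\section{Concluding remarks}

The currents of \cite{P11} have been replaced by currents that cover the whole Lovelock class, have the lowest possible differential order, and respect the equivalence principle. Their explicit EGB coefficients are short and are collected in Appendix A.2. Statements 1 and 3 divide metric theories into three classes. The least order of the gravitational current is one in the Einstein theory, two in the other Lovelock theories, and at least three in all the rest. Statement 4 characterizes the Lovelock theories by the existence of an LL complex, with no prior restriction on the order of the field equations.

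The results have the following limits. The restrictions of section 3 assume covariance under reflections, and so do not cover gravitational Chern-Simons terms. As in GR, the local densities depend on how the perturbed spacetime is identified with the background, and we make no claim about their positivity. On a general curved background, (\ref{ThetaB}) defines a spin-free conserved current, but we do not claim that it has the properties (A)--(C). Statement 2 leaves at most one LL complex on each such background, and its existence has not been examined here.

\appendix
\section{Auxiliary relations}

\subsection{An algebraic lemma}

Let $F(a,c)$ be a polynomial in two covectors, homogeneous of degree 2 in $a$ and of degree $r$ in $c$, and unchanged when a multiple of $a$ is added to $c$. Let $\tilde F(a,a';c)$ be its symmetric bilinear form in the first argument. Then
\[
F=0\ \ (r>2),\qquad F(a,c)=F(c,a)\ \ (r=2),\qquad 2\tilde F(a,c;c)=-F(c,a)\ \ (r=1).
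\]
Indeed, subtracting the first argument from the second, we have for every number $s$
\[
F(sa+c,\,c)=F(sa+c,\,-sa)=(-s)^rF(sa+c,\,a).
\]
The left hand side equals $s^2F(a,c)+2s\tilde F(a,c;c)+F(c,c)$. Comparison of the coefficients of $s^2$ proves the first two assertions, and comparison of those of $s$ proves the third.

\subsection{Coefficients in the EGB gravity}

Put $e_p=\fg^{D-p}/(D-p)!$, with $e_p=0$ for $p>D$. For $D\ge5$, the polynomials of section 4 are
\begin{align*}
\fA&=-\half\big[e_3+\alpha(\fR+\fR_0)e_5\big],\\
\fP&=-\half\big[\bar e_3+2\alpha\bR\,\bar e_5\big],\\
\fH&=\half\big[e_2-\bar e_2+\alpha(\varrho+\bR)(e_4-\bar e_4)\big],\\
E[\varrho,\fR;\fg]&=-\half\big[e_3+\alpha(\varrho+\fR)e_5\big],\\
B[\varrho,\fR_0;\fg]&=-\half\big[e_4+\alpha(\varrho+\fR_0)e_6+4\alpha K\bg\,e_5\big].
\end{align*}
In particular, on the Minkowski background with $\Lambda_0=0$ the gravitational part of the LL complex is
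\[
2\kappa\ft_*=(e_4+\alpha\varrho\,e_6)\,d\fg\,d'\fg-\big[e_3+\alpha(\varrho+\fR)e_5\big]\Delta_\sigma\Delta^\sigma .
\]

\end{document}
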